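\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the Wegner estimate for random magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Wegner estimate of Erd\H os and Hasler for a planar
Schr\"odinger operator whose magnetic field is positive and random on all small scales.
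It rests on an integral identity for the current and on Ky Fan's minimum principle.
Bounded densities suffice, and the dependence on the coupling constant is improved.
We also correct the exponent of the box size in the original statement, and we show
that the corrected exponent has the optimal order in its parameters.
\end{abstract}

\medskip
{\it Running title:} Short proof of a magnetic Wegner estimate

\section{Introduction}

A charged particle without spin, moving in the plane in a magnetic field
$B=\nabla\times A$ and a potential $V$, has the Hamiltonian $H=(p-A)^2+V$, where
$p=-i\nabla$. We are interested in the situation where $V$ is fixed and $B$ is random.
A Wegner estimate bounds the expected number of eigenvalues that the restriction of $H$
to a box has in a short interval. It is a basic input for multiscale proofs of Anderson
localization. The usual derivations use that eigenvalues are monotone in the random
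variables, which is false for a random magnetic field.

The first results concerned fields of a special form. Hislop and Klopp \cite{HK}
treated stationary random vector potentials, and localization for such models was shown
in \cite{GHK,U1}. On the lattice, Klopp, Nakamura, Nakano and Nomura \cite{KNNN}
treated fluxes that cancel in pairs.

Erd\H os and Hasler \cite{EH1} removed these constraints on the flux. They obtained a
Wegner estimate at all energies for strictly positive fields with random components on
arbitrarily small scales. They deduced localization at the bottom of the spectrum
\cite{EH1} and at band edges \cite{EH2}, and they adapted the method to the lattice
\cite{EH3}. Ueki \cite{U2,U3} extended it to Gaussian fields with the help of Malliavin
calculus.

The purpose of this paper is to give a short proof of the Wegner estimate of
\cite{EH1}. The strategy is due to Erd\H os and Hasler: one shows that the gradient of
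an eigenvalue with respect to the random variables is never small, and then one averages
the square of this gradient. We replace the proofs of both steps. Apart from the Sobolev
inequalities on a square, we use only the variational principles for eigenvalues and
their sums. No result of \cite{EH1} is used. Numbered references to that paper are to
its arXiv version.

\section{Definition of the random magnetic field}\label{sec:field}

Let $|x|_\infty=\max(|x_1|,|x_2|)$, $x^\perp=(-x_2,x_1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. Given a profile $u$ and an integer $k\ge0$, put
$\beta_z^{(k)}(x)=u(2^k(x-z))$ for $z\in\Lambda^{(k)}:=(2^{-k}\Z)^2$. The field is
$$
 B_\om=B_{\rm det}+\mu\sum_{k=0}^\infty\ \sum_{z\in\Lambda^{(k)}}
 \om_z^{(k)}\beta_z^{(k)},\qquad 0<\mu\le1,
$$
with a deterministic $B_{\rm det}$. Our hypotheses involve constants $b_0,K_0\ge1$,
$\rho,D>0$ and $0<\delta\le1$.

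\begin{itemize}
\item[\bf (H1)] The profile is measurable, $0\le u\le1$, $\int u\ge\frac12$, and
$u(x)=0$ for $|x|_\infty>\delta^{-1}$.
\item[\bf (H2)] The $\om_z^{(k)}$ are independent, $|\om_z^{(k)}|\le e^{-\rho k}$, and
$\om_z^{(k)}$ has a density $v_z^{(k)}\le De^{\rho k}$.
\item[\bf (H3)] Almost surely $b_0\le B_\om\le K_0b_0$. The potential satisfies
$\|V\|_\infty\le b_0/4$.
\end{itemize}

These follow from the hypotheses of \cite[Theorem 3.1]{EH1}. Both types of profile
allowed there satisfy (H1). The bounds (H3) are assumed there, and so is
$(1-e^{-\rho})b_0\ge1$, which gives $b_0\ge1$. Finally, the densities there are $C^2$
functions supported in $[-e^{-\rho k},e^{-\rho k}]$ with $\int|v''|\le De^{2\rho k}$ for
a fixed constant $D$. Two integrations give (H2).

For $L\in\N$ let $\Lambda_L=[-L/2,L/2]^2$. For a bounded vector potential $A$, the
Dirichlet operator $H_L(A)$ is defined by the form
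$\|(p-A)\phi\|^2+\langle\phi,V\phi\rangle$ on $H_0^1(\Lambda_L)$. By gauge invariance
its eigenvalues depend on $A$ only through $\nabla\times A$ on $\Lambda_L$. The current
of $\phi$ in the vector potential $A$ is
$$
 j_\phi=2\,\mathrm{Re}\,\bar\phi\,(p-A)\phi
 =2\,\mathrm{Im}\,\bar\phi\nabla\phi-2A|\phi|^2 .
$$

\section{Main results}\label{sec:thm}

We write $\chi_{E,\eta}$ for the indicator function of $[E-\eta/2,E+\eta/2]$, and
$A_\om$ for a vector potential of $B_\om$.

\begin{theorem}\label{thm:wegner}
There is a universal constant $C_*$ with the following property. Assume
{\bf (H1)}--{\bf (H3)}, let $K_1\ge1$ and $L\in\N$, and set
$$
 R:=C_*(K_0+K_1)\,\delta^{-1}b_0L .
$$
Then, for all $|E|\le K_1b_0$ and $0<\eta\le1$,
\be\label{wegner}
 \E\,\Tr\chi_{E,\eta}(H_L(A_\om))\le D\,\eta\,\mu^{-1}R^{130+27\rho}.
\ee
\end{theorem}

The estimate of \cite{EH1} is formulated with a power of $L$ alone. To obtain this form,
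put $L_0^*:=C_*(K_0+K_1)\delta^{-1}$. If $0<\kappa\le1$ and $L\ge L_0^*b_0^\kappa$, then
$R=L_0^*b_0L\le L^{2/\kappa}$. Since $260+54\rho\le430\rho$ for $\rho\ge\ln2$, we get
the following.

\begin{corollary}\label{cor}
Assume in addition that $\rho\ge\ln2$. For $0<\kappa\le1$ and $L\ge L_0^*b_0^\kappa$,
$$
 \E\,\Tr\chi_{E,\eta}(H_L(A_\om))\le D\,\eta\,\mu^{-1}L^{430\rho/\kappa}
 \le D\,\eta\,\mu^{-2}L^{C_1(\kappa^{-1}+\rho)},
$$
where $C_1=430\min(\rho,\kappa^{-1})$.
\end{corollary}

\noindent{\it Remark 1.} The last bound is \cite[Theorem 3.1]{EH1}, with one necessary
correction. There $C_1$ is stated to be independent of both $\rho$ and $\kappa$. The
proof in \cite{EH1} also gives an exponent of order $\rho/\kappa$: it produces a factor
$e^{2\rho k}$ with $2^k\sim L^K$ and $K$ of order $\kappa^{-1}$, and this $K$ is dropped
from the term containing $\rho$ in the last display of Section 5 there. In Appendix
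\ref{app} we show that the exponent must be at least $(\rho-3)/(6\kappa)$ for $\rho\ge3$.
Thus the statement with $C_1$ independent of both parameters is false, and Corollary
\ref{cor} has the best possible order for large $\rho$.

\medskip\noindent{\it Remark 2.} The proof of localization in \cite{EH1} uses the Wegner
estimate only in Lemma 10.2 there, where the constants may depend on $\rho$ and
$\kappa$. Corollary \ref{cor} therefore serves in its place. We do not repeat the
multiscale analysis.

\medskip
Section \ref{sec:ideas} explains the ideas. In Section \ref{sec:proof} we derive Theorem
\ref{thm:wegner} from Proposition \ref{prop:lower}. That proposition is reduced to two
lemmas in Section \ref{sec:prop}, and these are proved in Section \ref{sec:lemmas}. The
appendix is not needed for the proof.

The letters $C$ and $c$ stand for positive universal constants, which never depend on
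$C_*$. Since $R\ge C_*$, we may assume that $R$ exceeds any such constant.

\section{Main ideas of the proof of the Wegner estimate}\label{sec:ideas}

If $A$ is moved in a direction $\al$, an eigenvalue $\lambda$ with normalized
eigenfunction $\psi$ changes at the rate $-\int\al\cdot j_\psi$. The first task is to
find a random variable for which this rate is not small. The source of the lower bound is
London's relation $\nabla\times(j_\psi/|\psi|^2)=-2B$, which holds where $\psi\neq0$. In
\cite{EH1} it is used on a small disk. This requires a pointwise lower bound on $|\psi|$,
and then an estimate on $\nabla j_\psi$ and an approximation by the random vector
potentials in two gauges. We use instead the integrated form
$$
 \int j_\psi\cdot\nabla^\perp|\psi|^2=\int B|\psi|^4\ge b_0L^{-2},
$$
in which the zeros of $\psi$ play no role. It says that $\lambda$ responds to the
additional field $\Delta|\psi|^2$. The response to an arbitrary field $f$ is
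$-\int fM$ for a single continuous function $M$, the magnetization up to sign. So $|M|$
is not small at some point, and $\lambda$ responds to a narrow bump placed there.

The second task is to bound $\int\chi_{E,\eta}(\lambda)\lambda'^2\,\rd t$ along one
random variable $t$. In \cite{EH1} this is done with a trace inequality for second
derivatives, which expresses the sign of second order perturbation theory and requires a
high energy cutoff. We use the same sign in its variational form \cite{F}: the sum of
the $\ell$ lowest eigenvalues is concave in $t$, up to a quadratic term. Hence each
$\lambda'$ has bounded variation, and one integration by parts gives the bound. This
argument also covers multiple eigenvalues.

\section{Proof of the Wegner estimate}\label{sec:proof}

Write $\Lambda=\Lambda_L$ and $\chi=\chi_{E,\eta}$. Choose $k$ so that $\e:=2^{-k}$
satisfies
$$
 \tfrac12R^{-18}<\e\le R^{-18},
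$$
and omit the superscript $(k)$. Only the variables $t_z:=\mu\om_z\in[-1,1]$ with
$z\in Z:=\Lambda^{(k)}\cap\Lambda$ will be averaged. Note that $|Z|\le CR^{38}$.

We use the Coulomb gauge. Let
$$
 G(x):=\frac1{2\pi}\nabla^\perp\log|x|=\frac{x^\perp}{2\pi|x|^2}.
$$
If $f$ is bounded and vanishes outside $\Lambda_{3L}$, then $G*f$ has divergence zero and
curl $f$. Comparing $\Lambda_{3L}$ with a disk of equal area gives
$\|G*f\|_\infty\le2L\|f\|_\infty$. We set
$$
 A_\om:=G*({\bf 1}_{\Lambda_{3L}}B_\om),\qquad \al_z:=G*\beta_z\quad(z\in Z).
$$
Each of these $\beta_z$ vanishes outside $\Lambda_{3L}$, so $A_\om-t_z\al_z$ does not
depend on $t_z$. By the choice of $R$, almost surely
\be\label{R}
 \|A_\om\|_\infty,\quad\|\al_z\|_\infty,\quad\|V\|_\infty,\quad L,\quad\delta^{-1},
 \quad|E|+\eta\quad\le\quad R .
\ee
The following deterministic bound is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:lower}
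Suppose that $b_0\le B_\om\le K_0b_0$. For every normalized eigenfunction $\psi$ of
$H_L(A_\om)$ with eigenvalue $\lambda\in[-R,R]$ there is a $z\in Z$ such that
$$
 \Big|\int_\Lambda\al_z\cdot j_\psi\Big|\ge cR^{-40}.
$$
\end{proposition}

The averaging is done by the next lemma. Let $N$ be the number of Dirichlet eigenvalues
of $-\Delta$ on $\Lambda$ that do not exceed $22R^2$. Then
$N\le22R^2L^2/\pi^2\le3R^4$.

\begin{lemma}\label{lm:average}
Let $\|\wt A\|_\infty\le2R$ and $\|\al\|_\infty\le R$, and let
$\lambda_1(t)\le\lambda_2(t)\le\dots$ be the eigenvalues of $H_L(\wt A+t\al)$.
\begin{itemize}
\item[(a)] If $|t|\le1$ and $\ell>N$, then $\lambda_\ell(t)>R$.
\item[(b)] For $t$ outside a countable set, all $\lambda_\ell$ are differentiable at $t$
and
$$
 \lambda_\ell'(t)=-\int_\Lambda\al\cdot j_{\psi_\ell}
$$
for every choice of corresponding orthonormal eigenfunctions $\psi_1,\psi_2,\dots$
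\item[(c)] If $\ell\le N$, then
$\displaystyle\int_{-1}^1\chi(\lambda_\ell(t))\,\lambda_\ell'(t)^2\,\rd t\le C\eta R^6$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Let $q_t$ be the quadratic form of $H_L(\wt A+t\al)$.

(a) For $|t|\le1$ and normalized $\phi\in H^1_0(\Lambda)$ we have
$$
 \tfrac12\|\nabla\phi\|^2-10R^2\le q_t(\phi)\le2\|\nabla\phi\|^2+19R^2 .
$$
By the min-max principle, $\lambda_\ell(t)>R^2$ for $\ell>N$, and
$\lambda_\ell(t)\le63R^2$ for $\ell\le N$.

(b) Ky Fan's principle \cite{F} states that
$$
 S_\ell(t):=\sum_{i\le\ell}\lambda_i(t)=\min\sum_{i\le\ell}q_t(\phi_i),
$$
where the minimum is over orthonormal $\phi_1,\dots,\phi_\ell\in H_0^1(\Lambda)$. Each
$q_t(\phi_i)$ is a quadratic polynomial in $t$ with leading coefficient
$\|\al\phi_i\|^2\le R^2$. Hence $S_\ell(t)-\ell R^2t^2$ is concave on $\R$. In
particular the $S_\ell$ are locally Lipschitz, and they are all differentiable outside
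a countable set. At a point $t$ of differentiability, the function
$s\mapsto\sum_{i\le\ell}q_s(\psi_i)-S_\ell(s)$ is nonnegative and vanishes at $s=t$.
Its derivative therefore vanishes there, that is,
$S_\ell'(t)=-\sum_{i\le\ell}\int\al\cdot j_{\psi_i}$. Now use
$\lambda_\ell=S_\ell-S_{\ell-1}$, with $S_0=0$.

(c) For $\ell\le N$ and almost all $|t|\le1$, part (b) and the bound
$\lambda_\ell\le63R^2$ give
$$
 |\lambda_\ell'(t)|\le2R\,\|(p-\wt A-t\al)\psi_\ell\|\le16R^2 .
$$
So the nonincreasing function $g_\ell(t):=S_\ell'(t)-2\ell R^2t$ is bounded by
$18NR^2\le CR^6$ on $(-1,1)$. It follows that
$\lambda_\ell'=g_\ell-g_{\ell-1}+2R^2t$ agrees almost everywhere on $(-1,1)$ with a
function whose supremum norm and total variation are at most $CR^6$. Take
$F\in C^1(\R)$ with $F'\ge\chi$ and $0\le F\le2\eta$. Integrating by parts, we obtain
$$
 \int_{-1}^1\chi(\lambda_\ell)\lambda_\ell'^2\,\rd t
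 \le\int_{-1}^1(F\circ\lambda_\ell)'\,\lambda_\ell'\,\rd t
 \le2\eta\big(2\sup|\lambda_\ell'|+\mathrm{Var}\,\lambda_\ell'\big)\le C\eta R^6 .
 \qquad\Box
$$

\medskip\noindent{\bf Proof of Theorem \ref{thm:wegner}.} Let $\lambda_\ell$ be the
ordered eigenvalues of $H_L(A_\om)$. They depend continuously on $A_\om\in L^\infty$,
so they are measurable in $\om$. For each $z\in Z$ we apply Lemma \ref{lm:average} with
$t=t_z$, $\al=\al_z$ and $\wt A=A_\om-t_z\al_z$.

Choose any orthonormal eigenbasis $(\psi_\ell)$ of $H_L(A_\om)$. Since the $t_z$ are
independent of the remaining variables and have densities, part (b) shows that almost
surely $\partial\lambda_\ell/\partial t_z=-\int\al_z\cdot j_{\psi_\ell}$ for all $\ell$
and all $z\in Z$. By part (a) and Proposition \ref{prop:lower}, almost surely
$$
 \Tr\chi(H_L(A_\om))=\sum_{\ell\le N}\chi(\lambda_\ell)
 \le CR^{80}\sum_{\ell\le N}\sum_{z\in Z}\chi(\lambda_\ell)
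 \Big(\frac{\partial\lambda_\ell}{\partial t_z}\Big)^2 .
$$
In the term $(\ell,z)$ we integrate first over $t_z$. Its density is at most
$D\mu^{-1}e^{\rho k}$, and $e^{\rho k}\le(2R^{18})^{\rho/\ln2}\le R^{27\rho}$. Part (c)
now gives
$$
 \E\,\Tr\chi(H_L(A_\om))\le CR^{80}\cdot N|Z|\cdot D\mu^{-1}R^{27\rho}\cdot\eta R^6
 \le CD\,\eta\,\mu^{-1}R^{128+27\rho},
$$
which implies \eqref{wegner}. $\Box$

\section{Proof of Proposition \ref{prop:lower}}\label{sec:prop}

Put $A=A_\om$, $B=B_\om$, $j=j_\psi$ and $w=|\psi|^2$. We extend $j$ and $w$ by zero to
$\R^2$. We need two facts.

\begin{lemma}\label{lm:reg}
The function $\psi$ is bounded and $\|j\|_4\le CR^4$. The distributional Laplacian of $w$
on $\R^2$ is an integrable function, and $\|\Delta w\|_1\le CR^2$.
\end{lemma}

\begin{lemma}\label{lm:identity}
We have $\displaystyle\int j\cdot\nabla^\perp w=\int Bw^2$.
\end{lemma}

Define the real valued function
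$$
 M(y):=\int G(x-y)\cdot j(x)\,\rd x,\qquad y\in\R^2 .
$$
The integral converges absolutely, with a bound uniform in $y$, because $j\in L^4$ has
compact support and $G\in L^{4/3}_{\rm loc}$ decays at infinity. By Fubini's theorem,
\be\label{dual}
 \int(G*f)\cdot j=\int fM\qquad\mbox{for all }f\in L^1(\R^2).
\ee
For a unit vector ${\bf e}$, the difference $G-G(\cdot-{\bf e})$ is $O(|x|^{-2})$ at
infinity and hence lies in $L^{4/3}(\R^2)$. By scaling,
$\|G(\cdot-y)-G(\cdot-y')\|_{4/3}=C|y-y'|^{1/2}$. H\"older's inequality gives
\be\label{holder}
 |M(y)-M(y')|\le CR^4|y-y'|^{1/2}.
\ee

Since $w$ has compact support, $\nabla^\perp w=G*\Delta w$. Also $\int w=1$, so
$\int w^2\ge L^{-2}$. The two lemmas and \eqref{dual} yield
$$
 R^{-2}\le b_0L^{-2}\le\int Bw^2=\int M\,\Delta w\le CR^2\max_\Lambda|M| .
$$
Thus $|M(y_0)|\ge cR^{-4}$ for some $y_0\in\Lambda$. Choose $z\in Z$ with
$|z-y_0|_\infty\le\e$. On the support of $\beta_z$ we have
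$|y-y_0|_\infty\le\e(1+\delta^{-1})\le2R^{-17}$, and so, by \eqref{holder},
$$
 |M(y)-M(y_0)|\le CR^{-9/2}\le\tfrac12|M(y_0)| .
$$
Finally, $\beta_z\ge0$ and $\int\beta_z\ge\e^2/2$. Using \eqref{dual} again, we conclude
that
$$
 \Big|\int\al_z\cdot j\Big|=\Big|\int\beta_zM\Big|\ge\tfrac14\e^2|M(y_0)|\ge cR^{-40}.
 \qquad\Box
$$

\section{Proof of the two lemmas}\label{sec:lemmas}

{\bf Proof of Lemma \ref{lm:reg}.} By \eqref{R}, $\|(p-A)\psi\|^2\le2R$, and hence
$\|\nabla\psi\|\le CR$. Since $\nabla\cdot A=0$, the eigenvalue equation reads
$$
 -\Delta\psi=2A\cdot p\psi+(\lambda-V-A^2)\psi ,
$$
so $\|\Delta\psi\|\le CR^2$. Expanding $\psi$ in the sine basis of the square gives
$\sum_{a,b}\|\partial_a\partial_b\psi\|^2=\|\Delta\psi\|^2$. Therefore
$\|\psi\|_{H^2}\le CR^2$. The Sobolev inequalities $\|f\|_\infty\le C\|f\|_{H^2}$ and
$\|f\|_4\le C\|f\|_{H^1}$ hold on $\Lambda$ with universal constants, because $\Lambda$
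is a union of unit squares. Thus $\psi$ is bounded, and
$$
 \|j\|_4\le2\|\psi\|_\infty\big(\|\nabla\psi\|_4+R\|\psi\|_4\big)\le CR^4 .
$$
Both $w$ and $\nabla w=2\,\mathrm{Re}\,\bar\psi\nabla\psi$ are products of functions in
$H_0^1(\Lambda)$ and $H^1(\Lambda)$, so they belong to $W^{1,1}_0(\Lambda)$. Extension by
zero therefore creates no boundary terms, and
$$
 \Delta w=\big(2\,\mathrm{Re}\,\bar\psi\Delta\psi+2|\nabla\psi|^2\big){\bf 1}_\Lambda .
$$
The $L^1$ norm of this function is at most $CR^2$. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{lm:identity}.} Write $\psi=f+ig$ with real
$f,g\in H_0^1(\Lambda)\cap L^\infty$. Then
$$
 j=2(f\nabla g-g\nabla f)-2Aw,\qquad\nabla^\perp w=2(f\nabla^\perp f+g\nabla^\perp g).
$$
Multiplying out, we find
\begin{align*}
 j\cdot\nabla^\perp w&=4(f^2+g^2)\,\nabla^\perp f\cdot\nabla g-A\cdot\nabla^\perp(w^2)\\
 &=\tfrac43\nabla^\perp(f^3)\cdot\nabla g+\tfrac43\nabla^\perp f\cdot\nabla(g^3)
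 -A\cdot\nabla^\perp(w^2).
\end{align*}
The functions $f^3$, $g^3$ and $w^2$ belong to $H_0^1(\Lambda)$. The first two terms
integrate to zero, since $\nabla\cdot\nabla^\perp=0$. The last term integrates to
$\int(\nabla\times A)w^2=\int Bw^2$. $\Box$

\medskip
This completes the proof of Theorem \ref{thm:wegner}.

\appendix
\section{Optimality of the exponent}\label{app}

Here we justify the last claims of Remark 1. The example is a state that lives on the
magnetic length $b_0^{-1/2}$ and does not respond, to first order, to a constant field.
Only the very weak random fields on short scales can move its energy linearly.

\begin{proposition}\label{prop:sharp}
Let $K_0=5$, $K_1=3$, $\mu=1$, $\rho\ge3$ and $0<\kappa\le1$. Suppose that, under the
hypotheses of {\rm\cite[Theorem 3.1]{EH1}},
$$
 \E\,\Tr\chi_{E,\eta}(H_L(A_\om))\le C_0\,\eta L^a
$$
for all $E\in[b_0/2,K_1b_0]$, $0<\eta\le1$ and $L\ge L_0^*b_0^\kappa$. Here $a$, $C_0$ and
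$L_0^*$ may depend on $\rho$, $\kappa$, the profile and the densities, but not on $b_0$,
$B_{\rm det}$ or $V$. Then $a\ge(\rho-3)/(6\kappa)$.
\end{proposition}

For $\kappa=1/\rho$ and large $\rho$, this excludes $a=C_1(\kappa^{-1}+\rho)$ with a
fixed $C_1$.

\medskip\noindent{\bf Proof.} In this proof constants may depend on everything except
the integer $n$ introduced in Step 2.

{\it Step 1: a stationary eigenvalue.} Let $m\in\N$, $r_m=\sqrt{2m/3}$ and
$W=-\frac14{\bf 1}_{\{|r-r_m|\le2\}}$, where $r=|x|$. On functions of angular momentum
$m$, the operator $(p-\frac b2x^\perp)^2+W$ acts as
$$
 h(b)=-\partial_r^2-r^{-1}\partial_r+U_b+W,\qquad U_b=(m/r-br/2)^2 .
$$
Its lowest eigenvalue $e(b)$ is simple and analytic in $b>0$ \cite[Chapter VII]{K}. We
have $h(b)-W\ge b$ and $h(b)-W\ge U_b$.

The function $r^me^{-3r^2/4}$ is an eigenfunction of $h(3)-W$ with eigenvalue $3$. Since
$U_3\ge\frac94(r-r_m)^2$, the mean of $(r-r_m)^2$ in this state is at most $\frac43$. By
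Chebyshev's inequality, at least $\frac23$ of its mass lies on the support of $W$. Hence
$e(3)\le3-\frac16<2.84$.

For $b=3\pm0.1$, the minimum of $U_b$ on the support of $W$ tends to infinity with $m$.
Fix $m$ so large that $0.01U_b+W\ge0$ for these two values of $b$. Then
$e(3\pm0.1)\ge0.99\cdot2.9>2.87$. Thus $e$ attains its minimum $e_*\in[2,3]$ over
$[2.9,3.1]$ at an interior point $b_*$, and $e(b_*+s)=e_*+O(s^2)$.

Let $\varphi_b\in L^2(\R^2)$ be the normalized eigenfunction belonging to $e(b)$. Since
$U_b$ grows quadratically, Agmon's estimate \cite{A} shows that $\varphi_b$ and
$(p-\frac b2x^\perp)\varphi_b$ decay exponentially in the $L^2$ sense, uniformly in
$b\in[2.9,3.1]$.

{\it Step 2: the random model.} Take a profile of the first type in \cite{EH1}, so that
$u=1$ for $|x|_\infty\le\frac12-\delta$ and $u=0$ for $|x|_\infty\ge\frac12+\delta$, with
$\delta=1/3200$. Let $v_z^{(k)}(s)=e^{\rho k}v(e^{\rho k}s)$, where $v$ is a smooth even
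density that is positive exactly on $(-1,1)$. For large $n\in\N$ set
$$
 b_0=16^n,\quad B_{\rm det}=b_*b_0,\quad V(x)=b_0W(4^nx),\quad E=e_*b_0,
 \quad\eta=16^ne^{-\rho n}.
$$
All hypotheses of \cite[Theorem 3.1]{EH1} hold, and $\eta\to0$ as $n\to\infty$.

Let $Q=\{|x|_\infty\le2^{-n-2}\}$. For $k\le n$ we have $\beta_0^{(k)}=1$ on $Q$, while
all other $\beta_z^{(k)}$ vanish there. Hence, on $Q$,
$$
 B_\om=bb_0+O(e^{-\rho n}),\qquad b:=b_*+\xi/b_0,\qquad\xi:=\sum_{k\le n}\om_0^{(k)} .
$$
On $Q$ we may therefore use the gauge $\frac12bb_0x^\perp+\al$, where
$\al=G*({\bf 1}_Q(B_\om-bb_0))$ is divergence free and $\|\al\|_\infty\le Ce^{-\rho n}$.

Apply $H_L-b_0e(b)$ to the trial function $\zeta(2^nx)\,4^n\varphi_b(4^nx)$, where $\zeta$
is a fixed smooth cutoff that equals $1$ near the origin and is supported in
$\{|x|_\infty<\frac14\}$. The norm of the trial function tends to $1$. The cutoff
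contributes an error $O(b_0e^{-c2^n})$, and $\al$ contributes $O(4^ne^{-\rho n})$. Since
$|b_0e(b)-E|\le C\xi^2/b_0$, we obtain, for every $L\in\N$,
$$
 \mathrm{dist}\big(E,\sigma(H_L(A_\om))\big)\le C\big(\xi^2/b_0+4^{-n}\eta\big).
$$
For large $n$, the right side is less than $\eta/2$ whenever $|\xi|\le\sqrt\eta$. This
event has probability at least $c\sqrt\eta$, because $|\xi-\om_0^{(0)}|\le\frac14$ and
$v\ge c$ on $[-\frac12,\frac12]$.

With $L=\lceil L_0^*b_0^\kappa\rceil$, the assumed bound now gives
$\eta^{-1/2}\le Cb_0^{\kappa a}$. But $\ln16<3$, so $\eta\le b_0^{1-\rho/3}$. Letting
$n\to\infty$, we find $\kappa a\ge(\rho-3)/6$. $\Box$

\begin{thebibliography}{KNNN}

\bibitem[A]{A} S. Agmon, {\it Lectures on exponential decay of solutions of second-order
elliptic equations.} Princeton University Press, 1982.

\bibitem[EH1]{EH1} L. Erd\H os, D. Hasler, {\it Wegner estimate and Anderson localization
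for random magnetic fields.} Commun. Math. Phys. {\bf 309} (2012), 507--542;
arXiv:1012.5185.

\bibitem[EH2]{EH2} L. Erd\H os, D. Hasler, {\it Anderson localization at band edges for
random magnetic fields.} J. Stat. Phys. {\bf 146} (2012), 900--923; arXiv:1103.3744.

\bibitem[EH3]{EH3} L. Erd\H os, D. Hasler, {\it Wegner estimate for random magnetic
Laplacian on $\Z^2$.} Ann. Henri Poincar\'e {\bf 13} (2012), 1719--1731; arXiv:1101.2139.

\bibitem[F]{F} K. Fan, {\it On a theorem of Weyl concerning eigenvalues of linear
transformations I.} Proc. Nat. Acad. Sci. USA {\bf 35} (1949), 652--655.

\bibitem[GHK]{GHK} F. Ghribi, P. D. Hislop, F. Klopp, {\it Localization for Schr\"odinger
operators with random vector potentials.} arXiv:0708.1774.

\bibitem[HK]{HK} P. D. Hislop, F. Klopp, {\it The integrated density of states for some
random operators with nonsign definite potentials.} J. Funct. Anal. {\bf 195} (2002),
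12--47.

\bibitem[K]{K} T. Kato, {\it Perturbation theory for linear operators.} Second edition,
Springer, 1976.

\bibitem[KNNN]{KNNN} F. Klopp, S. Nakamura, F. Nakano, Y. Nomura, {\it Anderson
localization for 2D discrete Schr\"odinger operators with random magnetic fields.}
Ann. Henri Poincar\'e {\bf 4} (2003), 795--811.

\bibitem[U1]{U1} N. Ueki, {\it Wegner estimate and localization for random magnetic
fields.} Osaka J. Math. {\bf 45} (2008), 565--608.

\bibitem[U2]{U2} N. Ueki, {\it Wegner estimate for Gaussian random magnetic fields.}
Announcement, RIMS K\^oky\^uroku {\bf 1904} (2014), 160.

\bibitem[U3]{U3} N. Ueki, {\it Wegner estimates, Lifshitz tails, and Anderson
localization for Gaussian random magnetic fields.} J. Math. Phys. {\bf 57} (2016).

\end{thebibliography}

\end{document}
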